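\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf A short construction of the functional calculus for definitizable normal operators on Krein spaces}
\\[6mm]
{\small\textbf{Abstract: We give a short, self-contained proof of Kaltenb\"ack's theorem on the functional calculus of a normal Krein space operator whose definitizing polynomials generate a zero-dimensional ideal. The argument rests on two identities between scalar measures, both obtained by comparing moments.}}
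\end{flushleft}

\section{Introduction}

Let $(\mc K,[.,.])$ be a Krein space, and denote adjoints by $^+$. Every $N\in B(\mc K)$ splits as $N=A+iB$ with selfadjoint $A$ and $B$, and $N$ is called normal when these two operators commute. A non-zero polynomial $p\in\bb R[x,y]$ is then called definitizing for $N$ if $[p(A,B)u,u]\geq 0$ for every $u\in\mc K$.

The spectral theory of a single definitizable selfadjoint operator is due to Langer \cite{La}; for its functional calculus see also \cite{Jo,GGH,KP}. Kaltenb\"ack treated normal operators, first with $A$ and $B$ separately definitizable \cite{Ka15}, and then under the weaker hypothesis that the ideal $I\subseteq\bb C[x,y]$ generated by the definitizing polynomials has finite codimension \cite{Ka16}. Versions for commuting tuples are the subject of \cite{KS,Is}. Our aim is a simpler proof of the main result of \cite{Ka16}, Theorem 7.7, with the same hypotheses, the same functions and the same operators.

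To describe that result, choose definitizing generators $p_1,\dots,p_m$ of $I$ and put $p=p_1+\dots+p_m$. The form $[p(A,B).,.]$ produces a Hilbert space $\mc H$, a map $T:\mc H\to\mc K$, and a normal operator $\Theta(N)$ on $\mc H$ with spectral measure $E$. Each $p_j$ produces $T_j$ and $E_j$ in the same way. The calculus acts on an algebra $\mc F_N$ of functions on the union of $\sigma(\Theta(N))$ and the finite zero set of $I$. At a zero of $I$ the value of such a function is a jet, that is, a residue class of polynomials. Every $\phi\in\mc F_N$ can be written as $r+\sum_j f_jp_j$, where the polynomial $r$ has the same jets as $\phi$ and the bounded functions $f_j$ vanish at the real zeros of $I$. The theorem says that
\[
  \phi(N)=r(A,B)+\sum_{j=1}^m T_j\int f_j\,dE_j\;T_j^+
\]
is well defined, and that $\phi\mapsto\phi(N)$ is a $*$-homomorphism into $\{N,N^+\}''$ which extends the polynomial calculus.

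The proof in \cite{Ka16} links the $m+1$ Hilbert spaces by contractions and carries the spectral measures along induced homomorphisms of commutants. It then builds an abstract calculus on a quotient of an algebra of $(m+1)$-tuples, and connects this with $\mc F_N$ by a linear relation. We need none of these constructions. For a fixed $u\in\mc K$, the scalar measures $\mu=(E(.)T^+u,T^+u)$ and $\mu_j=(E_j(.)T_j^+u,T_j^+u)$ satisfy
\begin{equation}\label{two}
  \mu=\mu_1+\dots+\mu_m \qquad\text{and}\qquad p\,\mu_j=p_j\,\mu\,,
\end{equation}
because in each equation both sides have the same moments. It follows that $|p_j|\leq|p|$ on $\sigma(\Theta(N))$, and that $\mu_j$ has density $p_j/p$ with respect to $\mu$ away from the zeros of $I$. The sum above therefore collapses to a single integral of $(\phi-r)/p$ against $E$, and multiplicativity becomes a one-line computation.

Several ingredients are borrowed. The maps $\Theta$ and $\Xi$ of Section \ref{emb} come from \cite{KP}, and Lemma \ref{theta} is the classical iteration argument for symmetrizable operators of Krein, Reid \cite{Re} and Lax \cite{Lax}. Sections \ref{alg} and \ref{cla} condense the corresponding parts of \cite{Ka16}. Corollaries \ref{dom} and \ref{change} correspond to Lemmas 3.5 and 4.1 there, and uniqueness of moments is used there in Corollary 2.2. A formula with one integral, modified at the critical points, occurs in \cite{Ka15}. Identities like the second one in \eqref{two} are familiar from the construction of L\'evy measures; see \cite[Chapter 4]{BCR}. Our contribution is to derive the theorem directly from \eqref{two}. The comparison just made is with \cite{Ka16} and \cite{Ka15}; we have not had access to the proofs in \cite{KS,Is}.

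No result on definitizable operators is assumed below. We use the spectral theorem in Hilbert space, the theorems of Stone--Weierstra{\ss} and Riesz, and the textbook algebra stated in Section \ref{alg}.

\section{Embeddings and spectral measures}\label{emb}

Throughout, $N=A+iB\in B(\mc K)$ is normal, and $\mc K$ carries the norm given by some fundamental decomposition. The commutant $\{A,B\}'=\{N,N^+\}'$ is closed under taking adjoints. We identify $\bb C$ with $\bb R^2\subseteq\bb C^2$, so that $s(z)$ means $s(\RE z,\IM z)$ for $s\in\bb C[x,y]$ and $z\in\bb C$. The polynomial $s^\#$ arises from $s$ by conjugating the coefficients. Thus $s^\#(z)=\overline{s(z)}$ and $s^\#(A,B)=s(A,B)^+$.

In this section $p\in\bb R[x,y]$ is any polynomial for which $[p(A,B).,.]$ is positive semidefinite. Factoring out the null vectors of this form and completing, we obtain a Hilbert space $(\mc H,(.,.))$. The canonical map $\mc K\to\mc H$ is bounded and has dense range. We call its adjoint $T$. Then $T$ is injective, the canonical map is $T^+$, and $TT^+=p(A,B)$.

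\begin{lemma}\label{theta}
For each $C\in\{A,B\}'$ there is a unique $\Theta(C)\in B(\mc H)$ with $\Theta(C)T^+=T^+C$. The map $\Theta$ is a unital $*$-homomorphism, and $T\Theta(C)=CT$.
\end{lemma}
\begin{proof}
Every $D\in\{A,B\}'$ commutes with $p(A,B)$, so
\begin{equation}\label{sym}
  (T^+Du,T^+v)=(T^+u,T^+D^+v)\,,\qquad u,v\in\mc K\,.
\end{equation}
Let $\|T^+u\|\leq1$. Taking $v=Du$ gives $\|T^+Du\|^2\leq\|T^+D^+Du\|$. With $G=C^+C$ we apply this to $D=C,G,G^2,G^4,\dots$ and get
\[
  \|T^+Cu\|^{2^{n+1}}\leq\|T^+G^{2^n}u\|\leq\|T^+\|\,\|u\|\,\|G\|^{2^n}\,,\qquad n\geq 0\,.
\]
Taking $2^n$-th roots and letting $n\to\infty$ yields $\|T^+Cu\|^2\leq\|G\|$. By homogeneity, $T^+u\mapsto T^+Cu$ is well defined and bounded on the dense subspace $\ran T^+$. Let $\Theta(C)$ be its continuous extension. By uniqueness $\Theta$ is linear, multiplicative and unital, and $\Theta(C)^*=\Theta(C^+)$ by \eqref{sym}. The last assertion is the adjoint of $\Theta(C^+)T^+=T^+C^+$.
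\end{proof}

In particular $\Theta(C)=T^{-1}CT$, which is the definition used in \cite{Ka16}. The operator $\Theta(N)$ is normal, with real part $\Theta(A)$ and imaginary part $\Theta(B)$. Let $E$ be its spectral measure, so that $\int s\,dE=\Theta(s(A,B))$ for all polynomials $s$. If $\mc H=\{0\}$, then $E=0$ and $\sigma(\Theta(N))=\emptyset$.

Let $\mf B$ be the algebra of Borel functions $\bb C\to\bb C$ that are bounded on bounded sets. We define a linear map $\Xi:\mf B\to B(\mc K)$ by
\[
  \Xi(f):=T\int f\,dE\;T^+\,.
\]

\begin{lemma}\label{xi}
For $f,g\in\mf B$ and $s\in\bb C[x,y]$ we have
\begin{enumerate}[(i)]
\item $\Xi(f)^+=\Xi(\bar f)$ and $\Xi(f)\in\{A,B\}''$;
\item $s(A,B)\,\Xi(f)=\Xi(sf)$, and in particular $\Xi(s)=(sp)(A,B)$;
\item $\Xi(f)\,\Xi(g)=\Xi(fgp)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula for the adjoint is clear. If $C\in\{A,B\}'$, then $\Theta(C)$ commutes with $\Theta(N)$ and $\Theta(N)^*$, hence with $\int f\,dE$. Therefore
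\[
  C\,\Xi(f)=T\,\Theta(C)\int f\,dE\;T^+=T\int f\,dE\;\Theta(C)\,T^+=\Xi(f)\,C\,.
\]
For $C=s(A,B)$ the second term of this chain is $\Xi(sf)$. Together with $\Xi(1)=p(A,B)$ this gives (ii). Finally, $T^+TT^+=T^+p(A,B)=\int p\,dE\;T^+$. By density $T^+T=\int p\,dE$, which gives (iii).
\end{proof}

For $u\in\mc K$ consider the finite positive measure $\mu^u(\Delta):=\|E(\Delta)T^+u\|^2$, which is carried by the compact set $\sigma(\Theta(N))$. For $f\in\mf B$ and $s\in\bb C[x,y]$ it satisfies
\begin{equation}\label{mom}
  \int f\,d\mu^u=[\Xi(f)u,u]\,,\qquad \int s\,d\mu^u=[(sp)(A,B)u,u]\,.
\end{equation}
Since $\sigma(\Theta(N))$ is the support of $E$ and $\ran T^+$ is dense, for open $U\subseteq\bb C$ we have
\begin{equation}\label{supp}
  U\cap\sigma(\Theta(N))=\emptyset\quad\Longleftrightarrow\quad \mu^u(U)=0\ \text{ for all }u\in\mc K\,.
\end{equation}

\section{Definitizing polynomials}\label{defp}

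From now on we fix definitizing polynomials $p_1,\dots,p_m\in\bb R[x,y]$ and let $I$ be the ideal they generate in $\bb C[x,y]$. By Hilbert's basis theorem, the ideal generated by all definitizing polynomials is of this form.

The symbols $T,\Theta,E,\Xi,\mu^u$ will refer to $p:=p_1+\dots+p_m$, and the same symbols with an index $j$ will refer to $p_j$. We write $V(I)\subseteq\bb C^2$ for the set of common zeros of $I$, and put
\[
  W:=V(I)\cap\bb R^2\,,\qquad \sigma:=\sigma(\Theta(N))\,,\qquad S:=\sigma\setminus W\,.
\]

\begin{lemma}\label{key}
For every $u\in\mc K$ we have $\mu^u=\sum_j\mu_j^u$ and $p\,\mu_j^u=p_j\,\mu^u$, $j=1,\dots,m$.
\end{lemma}
\begin{proof}
By \eqref{mom}, a polynomial $s$ has integral $[(sp)(A,B)u,u]$ with respect to either side of the first equation. It has integral $[(spp_j)(A,B)u,u]$ with respect to either side of the second. By the theorems of Stone--Weierstra{\ss} and Riesz, a compactly supported complex Borel measure on $\bb R^2$ is determined by the integrals of the polynomials.
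\end{proof}

\begin{corollary}\label{dom}
We have $\sigma(\Theta_j(N))\subseteq\sigma$, and $|p_j|\leq|p|$ on $\sigma$. Consequently, $p$ has no zeros in $S$, and $q/p$ is bounded on $S$ for every $q\in I$.
\end{corollary}
\begin{proof}
The first identity of Lemma \ref{key} gives $\mu_j^u\leq\mu^u$, so the inclusion follows from \eqref{supp}. Passing to total variations in the second identity, we get
\[
  |p_j|\,\mu^u=|p|\,\mu_j^u\leq|p|\,\mu^u\,.
\]
Hence the open set $\{|p_j|>|p|\}$ is $\mu^u$-null for all $u$, and by \eqref{supp} it misses $\sigma$. A zero of $p$ in $\sigma$ is thus a zero of every $p_j$, so it lies in $W$. Finally, $q=\sum_j q_jp_j$ satisfies $|q/p|\leq\sum_j|q_j|$ on the bounded set $S$.
\end{proof}

For a function $h$ with complex values on $S$, we let $h/p$ denote the quotient on $S$, extended by zero to the rest of $\bb C$.

\begin{corollary}\label{change}
If $f_1,\dots,f_m\in\mf B$ vanish on $\sigma\cap W$, then
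\[
  \sum_j\Xi_j(f_j)=\Xi\Big(\Big(\sum_j f_jp_j\Big)\Big/p\Big)\,.
\]
\end{corollary}
\begin{proof}
The measure $\mu_j^u$ is carried by $\sigma$. On $S$, where $p\neq0$, Lemma \ref{key} says that $\mu_j^u=(p_j/p)\,\mu^u$, and this density is bounded. Hence
\[
  [\Xi_j(f_j)u,u]=\int_S f_j\,d\mu_j^u=\int_S \frac{f_jp_j}{p}\,d\mu^u=[\Xi(f_jp_j/p)u,u]\,.
\]
Now polarize and sum over $j$.
\end{proof}

\section{Interpolation at the zeros of the ideal}\label{alg}

Assume from here on that $I$ is zero-dimensional, that is, $\dim\bb C[x,y]/I<\infty$. For $a\in\bb C^2$ let $P(a)$ be the maximal ideal of polynomials vanishing at $a$. We recall two standard facts.

First, $V(I)$ is finite, and there is exactly one family of ideals $Q(a)$, $a\in V(I)$, with $\sqrt{Q(a)}=P(a)$ and $I=\bigcap_a Q(a)$. This is the primary decomposition of $I$; see \cite[Chapters 4 and 7]{AM} and \cite[Chapters 2 and 4]{CLO}.

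Second, finitely many ideals whose radicals are distinct maximal ideals are pairwise comaximal. By the Chinese Remainder Theorem their intersection equals their product, and residue classes modulo these ideals can be prescribed independently; see \cite[Propositions 1.10 and 1.16]{AM}.

We set
\[
  J(a):=P(a)Q(a)\ \text{ for } a\in W\,,\qquad J(a):=Q(a)\ \text{ for } a\in V(I)\setminus W\,.
\]
In both cases $J(a)\subseteq Q(a)$ and $\sqrt{J(a)}=P(a)$. For $a=(a_1,a_2)$ write $a^\#=(\bar a_1,\bar a_2)$. Since the $p_j$ are real, $I^\#=I$. Uniqueness of the decomposition then gives $Q(a)^\#=Q(a^\#)$, and so $J(a)^\#=J(a^\#)$.

\begin{lemma}\label{crt}\hspace*{0mm}
\begin{enumerate}[(i)]
\item Any residue classes modulo the $J(a)$, $a\in V(I)$, have a common representative.
\item Every element of $\bigcap_a J(a)$ has the form $\sum_j q_jp_j$ with polynomials $q_j$ that vanish on $W$.
\item For $a\in V(I)$ there is a polynomial $e$ with $e(a)=1$ and $e\,Q(a)\subseteq I$.
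\end{enumerate}
\end{lemma}
\begin{proof}
The Chinese Remainder Theorem gives (i), and also
\[
  \bigcap_a J(a)=\prod_a J(a)=\Big(\prod_{w\in W}P(w)\Big)\cdot I\,,
\]
which implies (ii). For (iii), use (i) to choose $e\in1+J(a)$ with $e\in J(b)$ for all $b\in V(I)\setminus\{a\}$. Then $e\,Q(a)$ lies in every primary component of $I$.
\end{proof}

\section{The function class}\label{cla}

The following definitions are those of \cite[Section 6]{Ka16}. There the algebra $\bb C[x,y]/J(a)$ is called $\mc A(a)$ for real $a$ and $\mc B(a)$ otherwise.

Let $\mc M_N$ be the set of functions $\phi$ on the disjoint union $S\cup V(I)$ with $\phi(z)\in\bb C$ for $z\in S$ and $\phi(a)\in\bb C[x,y]/J(a)$ for $a\in V(I)$. It is a $*$-algebra under pointwise operations and the involution
\[
  \phi^\#(z):=\overline{\phi(z)}\,,\quad z\in S\,,\qquad \phi^\#(a):=\phi(a^\#)^\#\,,\quad a\in V(I)\,.
\]
A polynomial $s$ defines $s_N\in\mc M_N$ by $s_N(z):=s(z)$ on $S$ and $s_N(a):=s+J(a)$ on $V(I)$. The map $s\mapsto s_N$ is a unital $*$-homomorphism. We say that a polynomial $r$ \emph{interpolates} $\phi$ if $r_N=\phi$ on $V(I)$. By Lemma \ref{crt}(i), every $\phi\in\mc M_N$ has such a polynomial.

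For $w\in W$ choose generators $h_1,\dots,h_n$ of $Q(w)$ and set $\chi_w(z):=\max_k|h_k(z)|$. Every element of $Q(w)$ is $O(\chi_w)$ as $z\to w$. Hence the next definition depends neither on these generators nor on the representative chosen in it.

\begin{definition}
The class $\mc F_N$ consists of all $\phi\in\mc M_N$ that are bounded and Borel measurable on $S$ and that satisfy
\begin{equation}\label{growth}
  \phi(z)-r_w(z)=O(\chi_w(z))\qquad\text{as } S\ni z\to w
\end{equation}
at every $w\in\sigma\cap W$ which is not isolated in $\sigma$. Here $r_w$ is a representative of $\phi(w)$.
\end{definition}

\begin{lemma}\label{class}
Let $r$ interpolate $\phi\in\mc M_N$. Then $\phi\in\mc F_N$ if and only if $g:=(\phi-r)/p$ is bounded and Borel measurable.
\end{lemma}
\begin{proof}
We may take $r_w=r$ in \eqref{growth}. If $g$ is bounded and measurable, then so is $\phi=r+gp$ on $S$, and \eqref{growth} holds because $p\in I\subseteq Q(w)$.

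Conversely, let $\phi\in\mc F_N$. Then $g$ is measurable, and by compactness it suffices to bound $g$ near each point $w$ of $\overline S\subseteq\sigma$. For $w\in S$ this is clear from $p(w)\neq0$. Otherwise $w\in W$, and $w$ is not isolated in $\sigma$. Take $e$ as in Lemma \ref{crt}(iii) for $a=w$. Each $eh_k$ lies in $I$, so $eh_k/p$ is bounded on $S$ by Corollary \ref{dom}. Since $e(w)=1$, we get $\chi_w=O(|p|)$ as $S\ni z\to w$. Now \eqref{growth} bounds $g$ near $w$.
\end{proof}

\section{The functional calculus}

We keep the assumptions of Sections \ref{defp} and \ref{alg}: the operator $N$ is normal, and the definitizing polynomials $p_1,\dots,p_m$ generate a zero-dimensional ideal.

\begin{definition}
A \emph{decomposition} of $\phi\in\mc F_N$ consists of a polynomial $r$ interpolating $\phi$ and bounded Borel functions $f_1,\dots,f_m$ on $\sigma\cup W$ such that the $f_j$ vanish on $W$ and $\phi=r+\sum_j f_jp_j$ on $S$. We extend the $f_j$ by zero to $\bb C$.
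\end{definition}

These are exactly the decompositions admitted in \cite[Lemma 7.1]{Ka16}.

\begin{theorem}\label{main}
The class $\mc F_N$ is a $*$-subalgebra of $\mc M_N$ containing every $s_N$. Each $\phi\in\mc F_N$ has a decomposition, and the operator
\begin{equation}\label{def}
  \phi(N):=r(A,B)+\sum_{j=1}^m T_j\int_{\sigma(\Theta_j(N))}f_j\,dE_j\;T_j^+
\end{equation}
is the same for all of them. The map $\phi\mapsto\phi(N)$ is a $*$-homomorphism from $\mc F_N$ into $\{N,N^+\}''$, and $s_N(N)=s(A,B)$ for all $s\in\bb C[x,y]$.
\end{theorem}
\begin{proof}
By Lemma \ref{class}, any interpolating $r$ together with $f_1=\dots=f_m=(\phi-r)/p$ is a decomposition. For an arbitrary decomposition, Corollary \ref{change} turns the right-hand side of \eqref{def} into
\begin{equation}\label{single}
  r(A,B)+\Xi\big((\phi-r)/p\big)\,,
\end{equation}
which no longer involves the $f_j$. Let $\tilde r$ also interpolate $\phi$. By Lemma \ref{crt}(ii), $r-\tilde r=\sum_j q_jp_j$ with polynomials $q_j$ vanishing on $W$. Lemma \ref{xi}(ii), applied to each $p_j$, and Corollary \ref{change} give
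\[
  (r-\tilde r)(A,B)=\sum_j\Xi_j(q_j)=\Xi\big((r-\tilde r)/p\big)\,.
\]
So \eqref{single} does not depend on $r$ either, and $\phi(N)$ is well defined. It lies in $\{N,N^+\}''$ by Lemma \ref{xi}(i). Taking $r=s$ shows that $s_N\in\mc F_N$ and $s_N(N)=s(A,B)$.

Now let $r$ and $s$ interpolate $\phi,\psi\in\mc F_N$, and put $g=(\phi-r)/p$ and $h=(\psi-s)/p$. For $\lambda\in\bb C$ the functions $\lambda\phi+\psi$, $\phi^\#$ and $\phi\psi$ are interpolated by $\lambda r+s$, $r^\#$ and $rs$. The corresponding quotients are
\[
  \lambda g+h\,,\qquad \bar g\,,\qquad rh+sg+ghp\,.
\]
These are bounded and measurable, so all three functions belong to $\mc F_N$ by Lemma \ref{class}. By \eqref{single} and Lemma \ref{xi} the calculus is linear, $\phi^\#(N)=\phi(N)^+$, and
\begin{align*}
  \phi(N)\,\psi(N)&=\big(r(A,B)+\Xi(g)\big)\big(s(A,B)+\Xi(h)\big)\\
  &=(rs)(A,B)+\Xi(rh+sg+ghp)=(\phi\psi)(N)\,.\qedhere
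\end{align*}
\end{proof}

\begin{remark}
The number of variables played no role. For commuting selfadjoint $A_1,\dots,A_n\in B(\mc K)$, replace $\bb C[x,y]$ by $\bb C[x_1,\dots,x_n]$ and $\bb R^2\subseteq\bb C^2$ by $\bb R^n\subseteq\bb C^n$. Let $E$ be the joint spectral measure of $\Theta(A_1),\dots,\Theta(A_n)$, and let $\sigma$ be its support. The same proof then gives Theorem \ref{main} for the tuple, with values in $\{A_1,\dots,A_n\}''$.
\end{remark}

\begin{thebibliography}{Ka16}

\bibitem[AM]{AM} \textsc{M.F. Atiyah, I.G. Macdonald}: \textit{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[BCR]{BCR} \textsc{C. Berg, J.P.R. Christensen, P. Ressel}: \textit{Harmonic Analysis on Semigroups}, Graduate Texts in Mathematics 100, Springer, 1984.

\bibitem[CLO]{CLO} \textsc{D. Cox, J. Little, D. O'Shea}: \textit{Using Algebraic Geometry}, 2nd ed., Graduate Texts in Mathematics 185, Springer, 2005.

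\bibitem[GGH]{GGH} \textsc{V. Georgescu, C. G\'erard, D. H\"afner}: \textit{Boundary values of resolvents of self-adjoint operators in Krein spaces}, arXiv:1211.0791.

\bibitem[Is]{Is} \textsc{M. Ishikawa}: \textit{Joint Functional Calculus for Definitizable Tuples of Self-Adjoint Krein Space Operators}, Diplomarbeit, TU Wien, 2025.

\bibitem[Jo]{Jo} \textsc{P. Jonas}: \textit{On the functional calculus and the spectral function for definitizable operators in Krein space}, Beitr\"age Anal. 16 (1981), 121--135.

\bibitem[Ka15]{Ka15} \textsc{M. Kaltenb\"ack}: \textit{Spectral Theorem for definitizable normal linear operators on Krein spaces}, arXiv:1503.02263.

\bibitem[Ka16]{Ka16} \textsc{M. Kaltenb\"ack}: \textit{Definitizability of normal operators on Krein spaces and their functional calculus}, Integral Equations Operator Theory 87 (2017), 461--490. Statement numbers refer to arXiv:1601.03873, version of January 2016.

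\bibitem[KP]{KP} \textsc{M. Kaltenb\"ack, R. Pruckner}: \textit{Functional Calculus for definitizable self-adjoint linear relations on Krein spaces}, Integral Equations Operator Theory 83 (2015); arXiv:1502.03222.

\bibitem[KS]{KS} \textsc{M. Kaltenb\"ack, N. Skrepek}: \textit{Joint functional calculus for definitizable self-adjoint operators on Krein spaces}, Integral Equations Operator Theory 92 (2020).

\bibitem[La]{La} \textsc{H. Langer}: \textit{Spectral functions of definitizable operators in Krein spaces}, in: Functional Analysis (Dubrovnik, 1981), Lecture Notes in Mathematics 948, Springer, 1982, 1--46.

\bibitem[Lax]{Lax} \textsc{P.D. Lax}: \textit{Symmetrizable linear transformations}, Comm. Pure Appl. Math. 7 (1954), 633--647.

\bibitem[Re]{Re} \textsc{W.T. Reid}: \textit{Symmetrizable completely continuous linear transformations in Hilbert space}, Duke Math. J. 18 (1951), 41--56.

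\end{thebibliography}

\end{document}
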